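# A short proof that ASEP with a slow bond converges to the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Yang proved that weakly asymmetric exclusion with a slow bond of strength $N^{-\beta}$, started out of equilibrium, converges to the KPZ equation when $\beta$ is sufficiently small. We deduce this from the classical theorem without a slow bond, by an elementary energy estimate and a coupling argument. The proof covers every $\beta\le 1/2$, which is the whole range in which the model is defined, and also clusters of slow bonds.

## 1. The result

Let $N\ge2$ and $\delta=N^{-1/2}$. We usually suppress dependence on $N$. Let $\mathbb H$ be the set of functions $h:\mathbb Z\to\mathbb Z$ with $h(0)$ even and $\eta_j:=h(j)-h(j-1)\in\{\pm1\}$. The height process $h_t\in\mathbb H$ evolves as follows:

- a local minimum at $j$ rises by $2$ at rate $\frac12N^2(a_j+\delta)$;
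- a local maximum at $j$ falls by $2$ at rate $\frac12N^2(a_j-\delta)$.

Thus $\eta$ is an exclusion process with conductance $a_j$ on the bond $\{j,j+1\}$. We assume that, for some integer $w=w_N\ge0$,
$$
\delta\le a_j\le1,\qquad a_j=1\ \text{ for }|j|>w,\qquad \varrho:=\sum_{|j|\le w}\frac1{a_j}=o(N). \tag{A}
$$
In particular $\omega:=w/N\to0$. The model of [Y] is the case $w=0$, $a_0=N^{-\beta}$. A superscript $\circ$ denotes the homogeneous process, $a\equiv1$.

For $x\in N^{-1}\mathbb Z$ put
$$
G(t,x)=\exp\big(-\delta h_t(Nx)+(\tfrac N2-\tfrac1{24})t\big),
$$
and interpolate linearly in $x$. (At negative sites, [Y] indexes the height with a shift of one site. This changes $G$ by a factor $e^{\pm\delta}$ and affects neither the hypotheses nor the conclusion below.)

The initial data are *near-stationary* if $h_0(0)=0$, if $G(0,\cdot)$ converges in law in $C(\mathbb R)$ to some $\mathcal Z_0$, and if there is $\kappa\ge0$ such that, for all $p\ge1$ and $\alpha\in(0,\frac12)$,
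$$
\|G(0,x)\|_{L^p}\le C_pe^{\kappa|x|},\qquad \|G(0,x)-G(0,y)\|_{L^p}\le C_{p,\alpha}|x-y|^\alpha e^{\kappa(|x|+|y|)}
$$
uniformly in $N$ and $x,y\in N^{-1}\mathbb Z$.

Let $\mathcal Z$ be the continuous mild solution of $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z-\mathcal Z\xi$ started from $\mathcal Z_0$, where $\xi$ is an independent space-time white noise. Write $\Rightarrow$ for convergence in law in the Skorokhod space $\mathscr D=D([0,\infty),C(\mathbb R))$.

**Theorem 1.** *Under (A), for near-stationary initial data, $G\Rightarrow\mathcal Z$.*

### Previous results

Bertini and Giacomin [BG] treated $a\equiv1$. Franco, Gonçalves and Simon [FGS] treated one slow bond with $\beta\le1/2$ in equilibrium. They showed that limit points of the density field are energy solutions of the stochastic Burgers equation; see [GP] for the uniqueness theory.

Out of equilibrium, the best result I know is Yang's [Y, Theorem 1.6]. It is Theorem 1 for one slow bond, $\kappa=0$, and $\beta$ below an unspecified small constant. Extensions to $\kappa>0$ and to several slow bonds are indicated there in remarks. The proof uses Nash and perturbative heat kernel estimates, entropy production, a logarithmic Sobolev inequality and the Kipnis–Varadhan inequality, and then reruns the argument of Dembo and Tsai [DT]. I know of no other proof.

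### What is new

The proof below uses none of those tools, and it needs no tightness estimate or martingale problem. It also removes the smallness condition on $\beta$. Apart from textbook probability, it uses two published results, neither of which involves a slow bond.

**(BG)** *Theorem 1 holds when $a\equiv1$.* This is the theorem of [BG]. For the present hypotheses, see [DT, Theorem 1.1] with hopping range one.

**(P)** *Almost surely, $\mathcal Z(t,x)>0$ for all $t>0$ and $x\in\mathbb R$.* This is Mueller's theorem [M]. The version in [CK, Theorem 1.3] allows any nonzero, nonnegative initial measure that integrates $e^{-cx^2}$ for all $c>0$. It applies conditionally on $\mathcal Z_0$, since $\mathcal Z_0(0)=1$ and $\mathbf E\mathcal Z_0(x)\le Ce^{\kappa|x|}$.

The main idea is to average over the position of the defect. The energy dissipated by the homogeneous dynamics is bounded after summing over all bonds, so a typical bond among $\ell$ given ones carries at most a fraction $1/\ell$ of it. Placing the defect at a random one of these bonds therefore changes probabilities by $O(\sqrt{\varrho/\ell})$. If $\varrho\ll\ell\ll N$, this error vanishes, and the displacement of the defect is invisible in the limit.

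Section 3 proves this estimate for initial laws with an $L^2$ density. Section 4 proves stability under changes of the initial data. Sections 5 and 6 combine the two.

Comparing exclusion semigroups through their Dirichlet forms is an idea I take from Quastel and Sarkar [QS]. Approximating initial data by conditioned equilibrium data appears in [QS] and [Y2]. No result of those papers is used.

## 2. Standard preliminaries

Put $\|F\|_{T,b}=\sup\{|F(t,x)|:0\le t\le T,\ |x|\le b\}$. Recall that convergence in $\mathscr D$ to a continuous function is equivalent to locally uniform convergence.

### The basic coupling

Give each site $j$ independent Poisson clocks "up" and "down", with rates $\frac12N^2(a_j\pm\delta)$. When they ring, replace $h(j)$ by
$$
\min\{h(j-1),h(j+1)\}+1\qquad\text{or}\qquad\max\{h(j-1),h(j+1)\}-1,
$$
respectively. Clocks are always independent of the initial data. Almost surely there are sites arbitrarily far to the left and right where no clock rings during $[0,T]$. Hence the evolution in a bounded region depends on finitely many rings.

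Call a function a *valley* if all its sublevel sets are intervals, possibly empty. The next lemma is a height-function form of familiar facts about this coupling [L].

**Lemma 2.** *Let $d=h-h'$ be the difference of two height processes.*

*(a) If they share all clocks, then each of the properties "$d\ge0$" and "$d$ is a valley" is preserved in time.*

*(b) If they share the clocks outside a set $I$, possibly empty, then*
$$
\sup_{t\le T,\ j\in\mathbb Z}|d_t(j)|\le\max\Big\{\sup_{j\in\mathbb Z}|d_0(j)|,\ \sup_{t\le T,\ j\in I}|d_t(j)|\Big\}.
$$

*Proof.* After a shared ring at $j$, the new value $d(j)$ lies between $d(j-1)$ and $d(j+1)$. Such an update preserves upper and lower bounds. It also preserves valleys, because $j$ now belongs to a sublevel set if both its neighbours do, and does not if neither does. Induct over the finitely many rings relevant to a given bounded region. ∎

### The Gärtner transform

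Following [G], set
$$
\lambda=\tfrac12\log\tfrac{1+\delta}{1-\delta},\qquad\gamma=\tfrac12N^2\sqrt{1-\delta^2},\qquad\nu=N^2-2\gamma,
$$
$$
H(t,x)=\lambda h_t(Nx)-\nu t,\qquad Z=e^{-H},
$$
with $h_t$ interpolated linearly. Decorations carry over, so that $H'$ and $Z'$ are built from $h'$.

We have $\delta/\lambda=1-\frac1{3N}+O(N^{-2})$ and $\nu\delta/\lambda=\frac N2-\frac1{24}+o(1)$. Hence $G=(1+o(1))Z^{\delta/\lambda}$ uniformly for bounded $t$, and so
$$
G\Rightarrow\mathcal Z\quad\text{if and only if}\quad Z\Rightarrow\mathcal Z .
$$

Let $\Delta f(x)=f(x+\frac1N)+f(x-\frac1N)-2f(x)$. At lattice points $x$ with $a_{Nx}=1$,
$$
dZ(t,x)=\gamma\Delta Z(t,x)\,dt+d(\text{martingale}). \tag{1}
$$
Indeed, the two rates there are $\gamma e^{\pm\lambda}$. The drift of $Z$ and $\gamma\Delta Z$ both equal $\nu Z$ on a slope, $2\gamma(e^{-\lambda}-1)Z$ at a local minimum of $h$, and $2\gamma(e^{\lambda}-1)Z$ at a local maximum.

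Call initial data *tame* if $\mathbf EZ(0,x)\le C_0e^{\kappa|x|}$ on $N^{-1}\mathbb Z$ for some $C_0,\kappa$ independent of $N$. Near-stationary data are tame, since $Z(0,x)\le1+G(0,x)^2$ at lattice points.

If $\Pi$ counts the rings at $Nx$ up to time $T$, then $\sup_{t\le T}Z(t,x)\le Z(0,x)e^{\nu T+2\lambda\Pi}$. For tame data the expectation of this is at most $C_{N,T}e^{\kappa|x|}$. So the martingales in (1) are true martingales, and they may be summed against any weight that is summable against $e^{\kappa|x|}$.

In particular, $\mathbf EZ^\circ(t,\cdot)=e^{t\gamma\Delta}\mathbf EZ^\circ(0,\cdot)$. The function $\cosh(\kappa x)$ is an eigenfunction of $\gamma\Delta$ with eigenvalue bounded in $N$. Thus, for tame data,
$$
\mathbf EZ^\circ(t,x)\le C_te^{\kappa|x|}\quad\text{uniformly in }N. \tag{2}
$$

## 3. The energy estimate

Let $m$ be the $\sigma$-finite measure on $\mathbb H$ under which $h(0)$ has counting measure on $2\mathbb Z$ and the increments are independent fair signs. Call a subset of $\mathbb H$ *local* if it depends on finitely many heights.

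Let $U$ be local with $0<m(U)<\infty$. Write $P_U^z$ for the law of the process with initial law $m(\cdot\mid U)$ and translated conductances $(a_{j-z})_j$. Write $P_U^\circ$ for the homogeneous law.

**Lemma 3.** *Let $0<t_1<\dots<t_k$, let $A_1,\dots,A_k$ be local with $m(A_k)<\infty$, and let $A=\{h_{t_i}\in A_i\text{ for all }i\}$. Then*
$$
\sum_{z\in\mathbb Z}\big|P^z_U(A)-P^\circ_U(A)\big|^2\le\frac{\varrho\,m(A_k)}{4\,m(U)}.
$$

*Proof.* We first periodize. Consider heights with $L$-periodic increments, give each of them mass $2^{-L}$, and repeat the conductances and clocks of $(-L/2,L/2]$ periodically. For large $L$, the given local sets keep their measure. For fixed $N$ and $z$, the probabilities of $A$ converge as $L\to\infty$, because only finitely many sites are relevant. By Fatou's lemma it suffices to treat the periodic system, with $j,z\in\mathbb Z/L\mathbb Z$. Its state space is countable, and all operators below are bounded on $L^2(m)$.

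Let $\sigma_j$ flip the local extremum at $j$, together with its periodic copies, and do nothing if $j$ is on a slope. This is an involution, so it preserves $m$. The generators are
$$
\mathcal L^z=\sum_ja_{j-z}S_j+\mathcal A,\qquad\mathcal L^\circ=\sum_jS_j+\mathcal A,
$$
where
$$
S_jf=\tfrac12N^2(f\circ\sigma_j-f),\qquad\mathcal Af=\tfrac14N^2\delta\sum_j(\eta_{j+1}-\eta_j)(f\circ\sigma_j-f).
$$
The form $\mathcal E_j(f,g)=-\langle S_jf,g\rangle$ is symmetric and nonnegative; write $\mathcal E_j(f)=\mathcal E_j(f,f)$. The operator $\mathcal A$ is antisymmetric, because $\sum_j(\eta_{j+1}-\eta_j)=0$ and $\sigma_j$ reverses the sign of $\eta_{j+1}-\eta_j$.

For $0\le t<t_k$ define two functions:

- $u_t(h)$ is the probability that the homogeneous process, started from $h$ at time $t$, satisfies $h_{t_i}\in A_i$ for all $t_i>t$;
- $v_t$ is the $m$-density of $P_U^z(h_t\in\cdot\,,\ h_{t_i}\in A_i\text{ for all }t_i\le t)$.

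Between the times $t_i$ we have $\partial_tu=-\mathcal L^\circ u$ and $\partial_tv=(\mathcal L^z)^*v$. Hence
$$
\partial_t\|u_t\|^2=2\sum_j\mathcal E_j(u_t),\qquad\partial_t\|v_t\|^2=-2\sum_ja_{j-z}\mathcal E_j(v_t).
$$
At the times $t_i<t_k$ we have $u_{t_i-}=1_{A_i}u_{t_i}$ and $v_{t_i}=1_{A_i}v_{t_i-}$, so $\|u_t\|$ can only jump up and $\|v_t\|$ can only jump down. Since $u_{t_k-}=1_{A_k}$ and $v_0=1_U/m(U)$, it follows that
$$
\int_0^{t_k}\sum_j\mathcal E_j(u_t)\,dt\le\frac{m(A_k)}2,\qquad\int_0^{t_k}\sum_ja_{j-z}\mathcal E_j(v_t)\,dt\le\frac1{2m(U)}. \tag{3}
$$

The pairing $\langle u_t,v_t\rangle$ has no jumps. It equals $P_U^\circ(A)$ at $t=0$ and tends to $P_U^z(A)$ as $t\uparrow t_k$. Its derivative is $\langle(\mathcal L^z-\mathcal L^\circ)u_t,v_t\rangle$, so
$$
P_U^z(A)-P_U^\circ(A)=\int_0^{t_k}\sum_{|j|\le w}(1-a_j)\,\mathcal E_{j+z}(u_t,v_t)\,dt .
$$
By Cauchy–Schwarz and the second bound in (3),
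$$
\big|P_U^z(A)-P_U^\circ(A)\big|^2\le\frac1{2m(U)}\sum_{|j|\le w}\frac1{a_j}\int_0^{t_k}\mathcal E_{j+z}(u_t)\,dt .
$$
The function $u$ does not depend on $z$. Sum over $z$ and apply the first bound in (3). ∎

The bound does not depend on the number of times $k$, so it controls whole trajectories. Call
$$
\{F\in\mathscr D:\ |F-f|\le1/n\ \text{ on }[0,n)\times[-n,n]\},\qquad f\text{ continuous},\ n\in\{1,2,\dots\},
$$
a *ball*, and call an intersection of finitely many balls (at least one) a *tube*.

Let $B$ be a tube. By right-continuity, $\{H\in B\}$ is a decreasing limit of events as in Lemma 3, obtained by imposing its constraints at finitely many positive rational times. Each constraint confines $\lambda h_t(0)$ to an interval of length at most $2$, so $m(A_k)\le1+1/\lambda\le2/\lambda$. Therefore
$$
\sum_{z\in\mathbb Z}\big|P_U^z(H\in B)-P_U^\circ(H\in B)\big|^2\le\frac{\varrho}{\lambda\,m(U)}. \tag{4}
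$$

Tubes suffice for weak convergence, by a variant of a standard argument [B, Section 2].

**Lemma 4.** *Suppose that $X^N\Rightarrow X$ with $X$ continuous, and that $\mathbf P(Y^N\in B)-\mathbf P(X^N\in B)\to0$ for every tube $B$. Then $Y^N\Rightarrow X$.*

*Proof.* By inclusion–exclusion, the hypothesis extends to finite unions of balls. Let $O\subset\mathscr D$ be open. Every continuous $f\in O$ is an interior point of a ball contained in $O$. By separability, the interiors of countably many balls $B_i\subset O$ cover all continuous elements of $O$. For every $k$,
$$
\liminf_N\mathbf P(Y^N\in O)\ge\liminf_N\mathbf P\Big(X^N\in\bigcup_{i\le k}B_i\Big)\ge\mathbf P\Big(X\in\bigcup_{i\le k}\operatorname{int}B_i\Big).
$$
The right side increases to $\mathbf P(X\in O)$, and the portmanteau theorem applies. ∎

## 4. Stability in the initial data

Call random variables $X_{N,s}$ *negligible* if $\lim_{s\downarrow0}\limsup_N\mathbf P(|X_{N,s}|>\varepsilon)=0$ for every $\varepsilon>0$.

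**Lemma 5.** *Assume (A). Let $h,h'$ share all clocks and have tame initial data. Suppose that $H'$ converges in law to a real-valued continuous process.*

*(i) If $\|H-H'\|_{0,R}\to0$ in probability for every $R$, then $\|H-H'\|_{T,b}\to0$ in probability for all $T,b$.*

*(ii) If $\|H-H'\|_{0,s}$ is negligible, then so is $\|H-H'\|_{s,s}$.*

*Proof.* We test (1) against a function that vanishes on the defect, and control the resulting boundary term by the valley property.

Let $C_0,\kappa$ be common tameness constants. Fix $T,b,R,r,M>0$, $\varepsilon\in(0,\frac12]$ and $K\ge\kappa+1$. Take $N$ large, so that in particular $N\ge K$ and $\omega<b$.

*Envelopes.* Let $h_0^-=\min(h_0,h_0')$. For $|j|\le RN$ let
$$
h_0^+(j)=h_0^-(j)+\max_{|i|\le RN}|h_0(i)-h_0'(i)|,
$$
and continue $h_0^+$ with slope $+1$ on the right and slope $-1$ on the left. Both functions lie in $\mathbb H$ and are tame. They enclose $h_0$ and $h_0'$, and $h_0^+-h_0^-$ is a valley.

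Run $h^\pm$ with the same clocks. By Lemma 2(a), $h^-\le h,h'\le h^+$ at all times, and
$$
W:=1-e^{-(H^+-H^-)}\in[0,1)
$$
is a valley in $x$ at all times. Put $D=Z^--Z^+$ and $W_t^*=\max_{|x|\le b}W(t,x)$. Since $Z^+\le Z'\le Z^-$,
$$
Z'W\le D\le\frac{Z'W}{1-W},\qquad\text{and}\qquad|H-H'|\le2W\ \text{ where }W\le\tfrac12. \tag{5}
$$

*A supermartingale.* Let
$$
\psi(y)=K^2ye^{-Ky},\qquad\phi(x)=\psi\big((|x|-\omega)_+\big),\qquad\Phi_t=\frac1N\sum_{x\in N^{-1}\mathbb Z}\phi(x)D(t,x).
$$
At lattice points with $|x|>\omega$, direct calculation gives
$$
\Delta\phi\le2\big(\cosh(K/N)-1\big)\phi\le2K^2N^{-2}\phi .
$$
On $|x|\le\omega$, the function $\Delta\phi$ is nonnegative, is supported on $\{\pm\omega\}$, and has sum $2\psi(1/N)\le2K^2/N$. Since $\phi$ vanishes on the defect, (1) and summation by parts show that the drift of $\Phi_t$ is
$$
\frac\gamma N\sum_xD(t,x)\Delta\phi(x)\le K^2\Phi_t+K^2\max_\pm D(t,\pm\omega). \tag{6}
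$$

Because $W(t,\cdot)$ is a valley, it is at least $W_t^*$ on all of $[b,b+1]$ or on all of $[-b-1,-b]$. Put $c=\frac12\int_b^{b+1}\psi$. By (5), for large $N$,
$$
\Phi_t\ge ce^{-M}W_t^*\qquad\text{whenever }\max_{|x|\le b+1}|H'(t,x)|\le M. \tag{7}
$$
Let $\tau$ be the infimum of the times at which $W_t^*>\varepsilon$ or $\max_{|x|\le b+1}|H'(t,x)|>M$. For $t<\tau$, (5) and (7) give
$$
D(t,\pm\omega)\le2e^MW_t^*\le2e^{2M}\Phi_t/c .
$$
By (6), $e^{-C(t\wedge\tau)}\Phi_{t\wedge\tau}$ is therefore a nonnegative supermartingale, where $C=K^2(1+2e^{2M}/c)$.

*Conclusion.* Let $\Omega_0=\{\|H-H'\|_{0,R}\le r\}$, an event determined at time $0$. On it, $D(0,x)\le(Z+Z')(0,x)\,(r+1_{|x|>R})$ at lattice points. Hence
$$
\limsup_N\mathbf E[\Phi_0;\Omega_0]\le J:=4C_0\int_0^\infty\psi(y)e^{\kappa y}(r+1_{y>R})\,dy .
$$
If $\|H-H'\|_{T,b}>2\varepsilon$ and $\|H'\|_{T,b+1}\le M$, then $\tau\le T$ and $W_\tau^*\ge\varepsilon$ by (5). So $\Phi_\tau\ge ce^{-M}\varepsilon$ by (7). Markov's inequality for the supermartingale at time $T$, on $\Omega_0$, yields
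$$
\begin{aligned}
\limsup_N\mathbf P(\|H-H'\|_{T,b}>2\varepsilon)\le{}&\limsup_N\mathbf P(\|H'\|_{T,b+1}>M)\\
&+\limsup_N\mathbf P(\|H-H'\|_{0,R}>r)+\frac{e^{M+CT}J}{c\,\varepsilon}.
\end{aligned} \tag{8}
$$

For (i), the second term is zero. Let $r\to0$ and $R\to\infty$, so that $J\to0$, and then let $M\to\infty$.

For (ii), take $b=1/K$. Then $b\le1$ and $c\ge\frac12\int_1^2ye^{-y}dy$. The left side of (8) bounds $\lim_{s\downarrow0}\limsup_N\mathbf P(\|H-H'\|_{s,s}>2\varepsilon)$. On the right side take limits in this order: $T\to0$; then $K\to\infty$, so that $J\to4C_0r$; then $R\to0$; then $r\to0$; and finally $M\to\infty$. All three terms vanish. ∎

## 5. Proof of the theorem when $\mathcal Z_0$ has no zeros

**Proposition 6.** *Assume (A). Let $h$ and $h^\circ$ start from the same tame data. If $H^\circ\Rightarrow\mathcal H$ for a real-valued continuous process $\mathcal H$, then $H\Rightarrow\mathcal H$.*

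*Proof.* Let $\ell=\lceil\sqrt{N\varrho}\,\rceil$, so that $\varrho/\ell\to0$ and $\ell/N\to0$.

*Step 1: randomize the initial data.* For an integer $n\ge1$, consider the random local set and the random number
$$
U_n=\{g\in\mathbb H:\ \lambda|g(j)-h_0(j)|\le1/n\ \text{ for }|j|\le nN\},\qquad\theta_n=\frac{\varrho}{\ell\,\lambda\,m(U_n)} .
$$
We claim that $\theta_n\to0$ in probability for fixed $n$. At least $1/(4n\lambda)$ even values of $g(0)$ satisfy $\lambda|g(0)-h_0(0)|\le1/(2n)$. Hence
$$
\lambda\,m(U_n)\ge\frac1{4n}\,\mathsf P\Big(\sup_{|x|\le n}\big|\lambda\mathsf S(Nx)-H(0,x)+H(0,0)\big|\le\frac1{2n}\Big),
$$
where $\mathsf P$ acts only on a two-sided simple random walk $\mathsf S$ with $\mathsf S(0)=0$. To prove the claim we may assume, by Skorokhod representation, that $H(0,\cdot)$ converges locally uniformly almost surely. Since $\lambda\sqrt N\to1$, Donsker's theorem and the full support of Wiener measure show that the right side almost surely has a positive lower limit. The claim follows.

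Choose $n=n_N\to\infty$ so slowly that still $\theta_n\to0$ in probability. Given $h_0$, sample $\tilde h_0$ from $m(\cdot\mid U_n)$. Its rescaled height is within $1/n$ of $H(0,\cdot)$ on $[-n,n]$. It is tame, because its increments outside this window are independent fair signs and $(\cosh\lambda)^N=(1-1/N)^{-N/2}\le2$.

Let $\tilde h^\circ$ be the homogeneous process started from $\tilde h_0$. Lemma 5(i), with $a\equiv1$, gives $\tilde H^\circ\Rightarrow\mathcal H$.

*Step 2: insert the defect at a random position.* Let $\zeta$ be independent and uniform on $\{2,4,\dots,2\ell\}$. Let $\tilde h$ start from $\tilde h_0$ and have conductances $(a_{j-\zeta})_j$. Condition on $h_0$, and apply (4) and Cauchy–Schwarz to the average over $\zeta$. For every tube $B$ we obtain
$$
\big|\mathbf P(\tilde H\in B)-\mathbf P(\tilde H^\circ\in B)\big|\le\mathbf E\big[1\wedge\sqrt{\theta_n}\,\big]\longrightarrow0 .
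$$
By Lemma 4, $\tilde H\Rightarrow\mathcal H$.

*Step 3: translate back.* The process $h'_t(j)=\tilde h_t(j+\zeta)$ lies in $\mathbb H$ and has the original conductances $(a_j)$, so we may realize it with the clocks of $h$. The macroscopic shift is at most $2\ell/N\to0$, and $\mathcal H$ is continuous. It follows that $h_0'$ is tame, that $H'\Rightarrow\mathcal H$, and that $\|H-H'\|_{0,R}\to0$ in probability for every $R$. Lemma 5(i) now gives $H\Rightarrow\mathcal H$. ∎

Suppose that almost surely $\mathcal Z_0>0$ everywhere. Then (BG) and (P) give $H^\circ\Rightarrow-\log\mathcal Z$, a real-valued continuous process. Proposition 6 gives $Z\Rightarrow\mathcal Z$, which proves Theorem 1 in this case.

## 6. Proof of the theorem in general

Near-stationarity allows $\mathcal Z_0$ to vanish away from the origin. We handle this by switching the defect on at a small time $s>0$, when the limit is already positive.

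Start $h$ and $h^\circ$ from the given data. Let them share the clocks outside $[-w,w]$ and use independent clocks inside. Let $h^s$ equal $h^\circ$ up to time $s$ and use the clocks of $h$ afterwards. Apply Lemma 2(b) with $I=[-w,w]$ before time $s$, and with $I=\emptyset$ after it. This gives
$$
\sup_{t\ge0,\ x\in\mathbb R}|H-H^s|\le X_s:=\|H-H^\circ\|_{s,\omega}. \tag{9}
$$

*The error $X_s$ is negligible.* Since $Z^\circ\Rightarrow\mathcal Z$ and $\mathcal Z(0,0)=1$, the quantity $\|H^\circ\|_{s,s}$ is negligible. Let $h'$ use the clocks of $h$ and start from the flat profile $h_0'(j)=j\bmod2$, which is near-stationary with limit $1$. By Section 5, $H'$ converges to a continuous process that vanishes at time $0$. So $\|H'\|_{s,s}$ is negligible too.

As $H=H^\circ$ at time $0$, it follows that $\|H-H'\|_{0,s}$ is negligible. By Lemma 5(ii), so is $\|H-H'\|_{s,s}$. The claim follows because, once $\omega\le s$,
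$$
X_s\le\|H-H'\|_{s,s}+\|H'\|_{s,s}+\|H^\circ\|_{s,s}.
$$

*Convergence after time $s$.* Fix $s$ and restart time there. Subtract from all heights an even integer nearest to $\nu s/\lambda$. The rescaled restarted processes then differ from $H^\circ(s+\cdot,\cdot)$ and $H^s(s+\cdot,\cdot)$ by at most $\lambda$.

Their common initial data are tame by (2). By (BG) and (P), the homogeneous one converges to the real-valued continuous process $-\log\mathcal Z(s+\cdot,\cdot)$. Proposition 6 therefore gives $Z^s(s+\cdot,\cdot)\Rightarrow\mathcal Z(s+\cdot,\cdot)$. Hence the process $Y^s(t,x):=Z^s(t\vee s,x)$ satisfies
$$
Y^s\Rightarrow\mathcal Z(\cdot\vee s,\cdot),
$$
and this limit tends to $\mathcal Z$ locally uniformly as $s\downarrow0$.

*Letting $s\downarrow0$.* Fix $T,b>0$. By (9), and since $Z^s=Z^\circ$ up to time $s$,
$$
\|Z-Y^s\|_{T,b}\le(e^{X_s}-1)\|Y^s\|_{T,b}+e^{X_s}\sup_{t\le s,\ |x|\le b}|Z^\circ(t,x)-Z^\circ(s,x)| .
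$$
The last supremum is negligible by (BG). For $s\le T$, the norm $\|Y^s\|_{T,b}$ converges in law to a variable bounded by $\|\mathcal Z\|_{T,b}$. Thus $\|Z-Y^s\|_{T,b}$ is negligible for all $T,b$. The converging-together theorem [B, Theorem 3.2] gives $Z\Rightarrow\mathcal Z$, and hence $G\Rightarrow\mathcal Z$. This proves Theorem 1. ∎
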